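\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the boundary regularity criteria for suitable weak
solutions of the magnetohydrodynamic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Kang and Kim: a suitable weak solution of
the three-dimensional magnetohydrodynamic equations is H\"older continuous near
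a point of a flat boundary at which a scaled $L^{p,q}_{x,t}$-norm of the velocity
is small. The proof consists of one contraction estimate, used first at the given
point and then at its neighbours. It needs no compactness argument, no earlier
$\epsilon$-regularity theorem and no bootstrap of decay exponents. The
corresponding criterion for the vorticity follows.
\end{abstract}

\section{Introduction}

We consider the incompressible magnetohydrodynamic (MHD) equations
\begin{equation}\label{MHD}
\left\{
\begin{aligned}
&u_t-\Delta u+\nabla\pi=f:=(b\cdot\nabla)b-(u\cdot\nabla)u,\\
&b_t-\Delta b=g:=(b\cdot\nabla)u-(u\cdot\nabla)b,\\
&\dv u=\dv b=0
\end{aligned}\right.
\qquad\text{in }Q_T:=\R^3_+\times(0,T)
\end{equation}
for the velocity $u$, the magnetic field $b$ and the total pressure $\pi$. On
$\Gamma:=\partial\R^3_+$, with outer normal $\nu$, we impose
\begin{equation}\label{BC}
u=0,\qquad b\cdot\nu=0,\qquad(\nabla\times b)\times\nu=0 .
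\end{equation}
For $z=(x,t)\in\overline{\R^3_+}\times(0,T)$ and $0<r<\sqrt t$, let $B_{x,r}$ be
the ball of radius $r$ about $x$, and put
\[
B^+_{x,r}:=B_{x,r}\cap\R^3_+,\qquad Q_{z,r}:=B_{x,r}\times(t-r^2,t),\qquad
Q^+_{z,r}:=B^+_{x,r}\times(t-r^2,t).
\]
The centre $x$ need not lie on $\Gamma$. The point $z$ is called \emph{regular}
if $u$ and $b$ are H\"older continuous in some $Q^+_{z,r}$.

Let us recall the relevant results. The partial regularity theory of Caffarelli,
Kohn and Nirenberg \cite{CKN} for the Navier--Stokes equations was carried to the
boundary by Seregin \cite{Se02}, and boundary criteria in scaled mixed norms are
due to Gustafson, Kang and Tsai \cite{GKT06}. For the MHD equations, the interior
criteria of \cite{HX,KL} and the boundary criteria of \cite{VS,Vy} contain a
hypothesis on $b$. Wang and Zhang \cite{WZ} obtained interior criteria that
involve $u$ alone. At the boundary, Kang and Kim \cite{KK} proved the following
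theorem. (Suitable weak solutions are defined in Section~\ref{sec2}.)

\begin{theorem}\label{thm-u}
Let $\frac3p+\frac2q\le2$, $2<q\le\infty$ and $(p,q)\ne(\frac32,\infty)$. There is
$\epsilon=\epsilon(p,q)>0$ with the following property. If $(u,b,\pi)$ is a
suitable weak solution of \eqref{MHD}--\eqref{BC}, $z_0\in\Gamma\times(0,T)$ and
\begin{equation}\label{hyp-u}
\limsup_{r\to0}\ r^{1-\frac3p-\frac2q}\norm{u}_{L^{p,q}_{x,t}(Q^+_{z_0,r})}<\epsilon,
\end{equation}
then $z_0$ is regular.
\end{theorem}

Our purpose is to give a simpler proof. The argument of \cite{KK} has two
parts. An iteration for the energy and two pressure functionals, supported by a
separate decay lemma for $b$, makes these quantities small. Regularity then comes
from an $\epsilon$-regularity criterion based on a blow-up argument. The work
closest to ours is that of Gu \cite{Gu}, who proves the four-dimensional analogue
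and remarks that his method also gives Theorem~\ref{thm-u} without compactness.
Following Dong and Gu \cite{DG}, he obtains smallness by one iteration and a weak
decay rate by a second. He then raises the rate by a bootstrap and concludes with
parabolic regularity theory.

Here all these stages are replaced by one implication,
\begin{equation}\label{intro}
G(z,r)\le\epsilon_0\quad\Longrightarrow\quad Y(z,\theta r)\le\theta^{1+\alpha}Y(z,r).
\end{equation}
In it $G$ is the scaled norm of $u$, and $Y$ is the scaled energy $\Psi$ plus a
small multiple of a quantity $L$ that is of degree one in $(u,b,\pi)$. The gain
comes from the choice of $L$. The pressure estimates of \cite{KK,Gu} contain a
term of size $\Psi^{1/2}$, which makes the iteration inhomogeneous. We put the
gradient and the oscillation of $(u,b)$ into $L$ together with the pressure, and
this term disappears. The resulting estimate \eqref{intro} applies however large
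$Y$ is, so \eqref{hyp-u} forces $Y$ to tend to zero at $z_0$. Since
$G\le CY^{1/2}$, the same estimate then sustains itself at all nearby centres, on
or off $\Gamma$. Its rate is already the one in Campanato's characterization of
H\"older continuity.

The ingredients of \eqref{intro} are known. The backward heat kernel is the test
function of \cite{CKN}. That every cubic term in the energy inequality carries a
factor $u$ is the observation behind \cite{WZ,KK}, and Lemma~\ref{lem-energy} is a
three-dimensional version of a lemma in \cite{Gu}. The splitting of $(u,\pi)$ in
Lemma~\ref{lem-linear} is Seregin's \cite{Se02}, and $b$ is reflected as in
\cite{Vy,KK}. Apart from textbook facts, we quote only two estimates for the
linear Stokes system, \eqref{maxreg} and \eqref{seregin}. Estimates of both kinds
are also used in \cite{KK,Gu}.

\begin{remark}
The proof of Theorem~\ref{thm-u} applies without change to interior points
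$z_0$. It does not reach the further range $q\le2$ that is available in the
interior \cite{WZ,KK}.
\end{remark}

For completeness we also deduce the second criterion of \cite{KK}. It contains
the analogous criterion for $\nabla u$.

\begin{theorem}\label{thm-w}
Let $2\le\frac3p+\frac2q\le3$, $2<q\le\infty$ and $(p,q)\ne(1,\infty)$. Then the
conclusion of Theorem~\ref{thm-u} holds with \eqref{hyp-u} replaced by
\[
\limsup_{r\to0}\ r^{2-\frac3p-\frac2q}
\norm{\nabla\times u}_{L^{p,q}_{x,t}(Q^+_{z_0,r})}<\epsilon .
\]
\end{theorem}

Section~\ref{sec2} contains the notation and the linear estimates, and
Section~\ref{sec3} the proofs of \eqref{intro} and of the two theorems. The
Appendix checks that the pressure exponents in the definition of a suitable weak
solution are immaterial.

\section{Preliminaries}\label{sec2}

We write $U=(u,b)$ and $\norm{\cdot}_{l,m;Q}$ for the norm of
$L^{l,m}_{x,t}(Q)=L^m_tL^l_x(Q)$. A prime denotes the conjugate of an exponent.
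The mean of $W$ over $Q^+_{z,r}$ is $(W)_{z,r}$, and $[W]_{\beta;Q}$ is the
$\beta$-H\"older seminorm for the distance $|x-y|+|t-s|^{1/2}$. A pair
$(\kappa,\lambda)$ is \emph{admissible} if $\frac3\kappa+\frac2\lambda=4$ and
$1<\lambda<2$. In that case $\frac1{\kappa^*}:=\frac1\kappa-\frac13$.

\begin{definition}[\cite{KK}]\label{def}
A triple $(u,b,\pi)$ is a \emph{suitable weak solution} if the following hold.
\begin{itemize}
\item[(a)] $U\in L^\infty(0,T;L^2(\R^3_+))\cap L^2(0,T;W^{1,2}(\R^3_+))$. For some
admissible pair $(\kappa_0,\lambda_0)$ we have
$\pi\in L^{\kappa_0^*,\lambda_0}_{x,t}(Q_T)$ and
$\nabla^2U,\nabla\pi\in L^{\kappa_0,\lambda_0}_{x,t}(Q_T)$.
\item[(b)] \eqref{MHD} holds in the sense of distributions and \eqref{BC} in the
sense of traces.
\item[(c)] For $0\le\phi\in C_0^\infty(\R^3\times(0,\infty))$ and almost every
$\tau\in(0,T)$,
\begin{multline}\label{LEI}
\int_{\R^3_+}(|U|^2\phi)(\cdot,\tau)+2\int_0^\tau\!\!\int_{\R^3_+}|\nabla U|^2\phi\\
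\le\int_0^\tau\!\!\int_{\R^3_+}\Big(|U|^2(\phi_t+\Delta\phi)
+(|U|^2+2\pi)\,u\cdot\nabla\phi-2(b\cdot u)(b\cdot\nabla\phi)\Big).
\end{multline}
\end{itemize}
\end{definition}

From now on, unless stated otherwise, the exponents satisfy
\begin{equation}\label{exp}
2<q<\infty,\qquad\frac3p+\frac2q=2,\qquad\lambda=q',\qquad\frac3\kappa=2+\frac2q .
\end{equation}
Thus $\frac32<p<3$, the pair $(\kappa,\lambda)$ is admissible, and $\kappa^*=p'$.
Constants $C$ depend only on $q$. With all norms taken over $Q^+_{z,r}$, we define
\begin{gather*}
G(z,r):=\frac1r\norm{u}_{p,q},\qquad
\Psi(z,r):=\frac1r\norm{U}^2_{2,\infty}+\frac1r\norm{\nabla U}^2_{2,2},\\
L(z,r)=L(U,\pi;z,r):=\frac1{r^3}\norm{U-(U)_{z,r}}_{\kappa,\lambda}
+\frac1{r^2}\norm{\nabla U}_{\kappa,\lambda}+\frac1r\norm{\nabla\pi}_{\kappa,\lambda}.
\end{gather*}
We omit $z$ when it is fixed. These quantities are invariant under the scaling
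$U\mapsto rU(rx,r^2t)$, $\pi\mapsto r^2\pi(rx,r^2t)$, and $L$ is a seminorm in
$(U,\pi)$. Subtracting the mean is optimal among constants up to a factor $2$.
Hence, if $Q^+_{\hat z,\hat r}\subset Q^+_{z,r}$ and $\hat r\le r$, then
\begin{equation}\label{mono}
\Psi(\hat z,\hat r)\le\frac r{\hat r}\,\Psi(z,r),\qquad
L(\hat z,\hat r)\le2\Big(\frac r{\hat r}\Big)^3L(z,r).
\end{equation}

Every $B^+_{x,1}$ is convex, has diameter at most $2$ and contains a ball of
radius $\frac12$. The Sobolev, Poincar\'e and interpolation inequalities therefore
hold on it with constants independent of $x$. In particular
$\norm{U}^2_{l,m;Q^+_{z,1}}\le C\Psi(z,1)$ if $2\le l\le6$ and
$\frac3l+\frac2m=\frac32$. Taking in turn $l=\max\{p,2\}$, $l=2p'$ and
$\frac1l=\frac1\kappa-\frac12$, and using H\"older's inequality, we get
\begin{equation}\label{interp}
G(z,1)^2+\norm{|U|^2}_{p',q';Q^+_{z,1}}
+\norm{|U||\nabla U|}_{\kappa,\lambda;Q^+_{z,1}}\le C\Psi(z,1).
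\end{equation}

We turn to the linear estimates. If $k$ solves the heat equation in $Q_{z,R}$,
then so does $\nabla k$, and $k_t=\Delta k$. So for $r<R$,
\begin{equation}\label{heat}
\sup_{Q_{z,r}}\big(|\nabla k|+|\nabla^2k|+|k_t|\big)
\le C(r,R)\norm{\nabla k}_{L^1(Q_{z,R})}.
\end{equation}
The next lemma is maximal regularity for the Stokes system in the half space; see
\cite{GS,DHP}.

\begin{lemma}\label{lem-max}
Let $1<l,m<\infty$, let $I$ be a bounded interval and let
$F\in L^{l,m}_{x,t}(\R^3_+\times I)$. The system $v_t-\Delta v+\nabla\pi_1=F$,
$\dv v=0$, with $v=0$ on $\Gamma$ and at the initial time, has a solution
satisfying
\begin{equation}\label{maxreg}
\norm{|v|+|\nabla v|+|\nabla^2v|+|v_t|+|\nabla\pi_1|}_{l,m;\R^3_+\times I}
\le C(l,m,|I|)\norm{F}_{l,m;\R^3_+\times I}.
\end{equation}
It is given by Duhamel's formula for the Stokes semigroup and does not depend on
$(l,m)$.
\end{lemma}

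By a \emph{Stokes flow} in $Q^+_{z,r}$ we mean a pair $(h,\pi_2)$ such that
$h,\nabla h,\nabla^2h,h_t,\nabla\pi_2\in L^{\kappa,\lambda}_{x,t}(Q^+_{z,r})$ and
\[
h_t-\Delta h+\nabla\pi_2=0,\quad\dv h=0\quad\text{in }Q^+_{z,r},\qquad
h=0\quad\text{on }\Gamma\cap B_{x,r}.
\]
We use Seregin's local estimate \cite{Se00} in the form given in
\cite[Theorems 2.3 and 2.4]{SS}, with the pressure normalized to have zero mean in
space. If $x\in\Gamma$, $\kappa\le m<\infty$ and
$\beta:=2-\frac2\lambda-\frac3m>0$, then every Stokes flow in $Q^+_{z,1}$ satisfies
\begin{equation}\label{seregin}
[h]_{\beta;Q^+_{z,1/2}}+\norm{|\nabla^2h|+|\nabla\pi_2|}_{m,\lambda;Q^+_{z,1/2}}
\le C(q,m)\norm{|\nabla h|+|\nabla\pi_2|}_{\kappa,\lambda;Q^+_{z,1}}.
\end{equation}
We take $m=3q$, so that $\beta=1/q$, and remove the restriction on the centre.

\begin{lemma}\label{lem-loc}
For every $x\in\overline{\R^3_+}$, every Stokes flow in $Q^+_{z,1}$ satisfies
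\[
[h]_{1/q;Q^+_{z,1/8}}+\norm{|\nabla^2h|+|\nabla\pi_2|}_{3q,\lambda;Q^+_{z,1/8}}\le CN,
\qquad N:=\norm{|\nabla h|+|\nabla\pi_2|}_{\kappa,\lambda;Q^+_{z,1}}.
\]
\end{lemma}

\begin{proof}
If $x_3<\frac14$, put $\bar z=((x_1,x_2,0),t)$. Then
$Q^+_{z,1/8}\subset Q^+_{\bar z,3/8}$ and $Q^+_{\bar z,3/4}\subset Q^+_{z,1}$, so
the claim is \eqref{seregin}, rescaled.

If $x_3\ge\frac14$, then $\nabla\pi_2(\cdot,s)$ is harmonic in $B_{x,1/4}$. Hence
$\norm{\nabla^j\pi_2}_{\infty,\lambda;Q_{z,1/5}}\le CN$ for $j=1,2,3$. On
$Q_{z,1/5}$ the field $P(y,s):=\int_{t-1/25}^s\nabla\pi_2(y,\tau)\,d\tau$ is
harmonic in $y$ and satisfies
\[
|\nabla P|+|\nabla^2P|\le CN,\qquad|P(y,s)-P(y,\tau)|\le CN|s-\tau|^{1/q}.
\]
Since $h+P$ solves the heat equation there, \eqref{heat} applied to $h+P$
finishes the proof.
\end{proof}

Finally, $L$ is finite. If $\lambda_0=q'$, which is the choice made in the proof
in \cite{KK}, this is part of Definition~\ref{def}. The general case is the
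following lemma, proved in the Appendix.

\begin{lemma}\label{lem-exp}
A suitable weak solution has
$u_t,\nabla^2u,\nabla\pi\in L^{\kappa,\lambda}_{x,t}(Q^+_{z,r})$ for every
admissible pair $(\kappa,\lambda)$ and every cylinder $Q^+_{z,r}$ with $r<\sqrt t$.
\end{lemma}

\section{Boundary regularity}\label{sec3}

Throughout this section $(u,b,\pi)$ is a suitable weak solution,
$z=(x,t)\in\overline{\R^3_+}\times(0,T)$ and $0<r<\sqrt t$. The contraction
estimate reads as follows.

\begin{proposition}\label{prop}
Let $\alpha=\frac1{2q}$. There are $\theta\in(0,\frac18]$ and $\epsilon_0>0$,
depending only on $q$, such that $Y:=\Psi+\theta^5L$ satisfies
\[
Y(z,\theta r)\le\theta^{1+\alpha}\,Y(z,r)\qquad\text{whenever}\qquad
G(z,r)\le\epsilon_0 .
\]
\end{proposition}

It is the sum of an estimate for $\Psi$ and an estimate for $L$. In both of them
$\theta\in(0,\frac18]$ is arbitrary and $C$ does not depend on $\theta$. By scaling
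it suffices to prove them for $r=1$.

\begin{lemma}\label{lem-energy}
$\Psi(\theta r)\le C\theta^2\Psi(r)+C\theta^{-2}G(r)\big(\Psi(r)+L(r)\big)$.
\end{lemma}

\begin{proof}
Fix a smooth function $0\le\zeta\le1$ that equals $1$ on $Q_{z,1/2}$ and vanishes
near the parabolic boundary of $Q_{z,1}$. For $s\le t$ put $\phi=\zeta K$, where
\[
K(y,s)=\frac{\theta^2}{(\theta^2+t-s)^{3/2}}
\exp\Big(-\frac{|y-x|^2}{4(\theta^2+t-s)}\Big).
\]
We have $K_s+\Delta K=0$, and $K+|\nabla K|\le C\theta^2$ on
$Q_{z,1}\setminus Q_{z,1/2}$. Consequently
\[
\phi\ge C^{-1}\theta^{-1}\ \text{ on }Q_{z,\theta},\qquad
|\phi_s+\Delta\phi|\le C\theta^2\ \text{ and }\ |\nabla\phi|\le C\theta^{-2}
\ \text{ on }Q_{z,1}.
\]
Use $\phi$ in \eqref{LEI} with $\tau<t$. Since
$\int_{\R^3_+}u\cdot\nabla\phi\,dy=0$, we may subtract from $\pi$ its mean
$\bar\pi(s)$ over $B^+_{x,1}$. This gives
\[
\Psi(\theta)\le C\theta^2\int_{Q^+_{z,1}}|U|^2
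+C\theta^{-2}\int_{Q^+_{z,1}}|u|\big(|U|^2+|\pi-\bar\pi|\big).
\]
The first integral is at most $\Psi(1)$. The second is at most
$G(1)\big(\norm{|U|^2}_{p',q'}+\norm{\pi-\bar\pi}_{p',q'}\big)$. Here
$\norm{|U|^2}_{p',q'}\le C\Psi(1)$ by \eqref{interp}. Since
$(p',q')=(\kappa^*,\lambda)$, the Poincar\'e--Sobolev inequality gives
$\norm{\pi-\bar\pi}_{p',q'}\le CL(1)$.
\end{proof}

\begin{lemma}\label{lem-linear}
$L(\theta r)\le C\theta^{1+1/q}L(r)+C\theta^{-3}\Psi(r)$.
\end{lemma}

\begin{proof}
By \eqref{interp}, the right-hand sides in \eqref{MHD} satisfy
$\norm{|f|+|g|}_{\kappa,\lambda;Q^+_{z,1}}\le C\Psi(1)$. Let $(v,\pi_1)$ be the
solution from Lemma~\ref{lem-max} with $I=(t-1,t)$ and
$F=f\mathbf 1_{Q^+_{z,1}}$. By Lemma~\ref{lem-exp},
$(h,\pi_2):=(u-v,\pi-\pi_1)$ is a Stokes flow in $Q^+_{z,1}$.

For $b$, the conditions \eqref{BC} say that
$b_3=\partial_3b_1=\partial_3b_2=0$ on $\Gamma$. Extend $b$ and $g$ across
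$\Gamma$, the first two components evenly and the third oddly. Then
$b_t-\Delta b=g$ holds in all of $Q_{z,1}$. Because $x_3\ge0$, the norms of $g$ and
$\nabla b$ over $Q_{z,1}$ are at most twice those over $Q^+_{z,1}$. Let $w$ be the
convolution of $g\mathbf 1_{Q_{z,1}}$ with the heat kernel. The kernel and its
gradient are integrable on $\R^3\times(0,1)$, so Young's inequality gives
$\norm{|w|+|\nabla w|}_{\kappa,\lambda;Q_{z,1}}\le C\Psi(1)$. The difference
$k:=b-w$ solves the heat equation in $Q_{z,1}$.

Thus $U=U_1+U_2$ with $U_1=(v,w)$ and $U_2=(h,k)$. For the first part,
\eqref{mono}, \eqref{maxreg} and the bound for $w$ give
\begin{equation}\label{part1}
L(U_1,\pi_1;z,\theta)\le2\theta^{-3}L(U_1,\pi_1;z,1)\le C\theta^{-3}\Psi(1).
\end{equation}
For the second part put $M:=L(1)+\Psi(1)$. By the triangle inequality,
$\norm{|\nabla h|+|\nabla\pi_2|}_{\kappa,\lambda;Q^+_{z,1}}$ and
$\norm{\nabla k}_{\kappa,\lambda;Q_{z,1}}$ are at most $CM$. So
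Lemma~\ref{lem-loc} and \eqref{heat} yield
\[
[U_2]_{1/q;Q^+_{z,1/8}}
+\norm{|\nabla^2U_2|+|\nabla\pi_2|}_{3q,\lambda;Q^+_{z,1/8}}\le CM .
\]
Now take norms over $Q^+_{z,\theta}$. We have
$\norm{1}_{\kappa,\lambda}\le C\theta^4$ and $\frac3\kappa-\frac3{3q}=2+\frac1q$.
The H\"older bound, H\"older's inequality in space, and interpolation on
$B^+_{x,\theta}$ give, respectively,
\begin{align*}
\norm{U_2-(U_2)_{z,\theta}}_{\kappa,\lambda}&\le C\theta^{4+1/q}M,\\
\norm{|\nabla^2U_2|+|\nabla\pi_2|}_{\kappa,\lambda}&\le C\theta^{2+1/q}M,\\
\norm{\nabla U_2}_{\kappa,\lambda}
\le C\theta\norm{\nabla^2U_2}_{\kappa,\lambda}
+C\theta^{-1}\norm{U_2-(U_2)_{z,\theta}}_{\kappa,\lambda}&\le C\theta^{3+1/q}M .
\end{align*}
Hence $L(U_2,\pi_2;z,\theta)\le C\theta^{1+1/q}M$. Adding \eqref{part1} proves
the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Add $\theta^5$ times Lemma~\ref{lem-linear} to Lemma~\ref{lem-energy}, and use
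$\Psi+L\le\theta^{-5}Y$. With $C_0$ depending only on $q$, we obtain
\[
Y(\theta r)\le C_0\big(\theta^{1+2\alpha}+\theta^{-7}G(r)\big)Y(r).
\]
Choose $\theta\le\frac18$ with $2C_0\theta^\alpha\le1$, and take
$\epsilon_0=\theta^9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-u}]
The exponents in the theorem satisfy $p>\frac32$ and $q>2$. So there are
$p_0\le p$ and $q_0\le q$ with $\frac3{p_0}+\frac2{q_0}=2$ and $2<q_0<\infty$: take
$q_0=q$ if $q$ is finite, and $q_0$ large otherwise. By H\"older's inequality,
passing to $(p_0,q_0)$ increases the scaled norm in \eqref{hyp-u} by at most a
constant factor. We may therefore assume \eqref{exp}, and we take
$\epsilon=\epsilon_0$. By \eqref{interp} and scaling there is
$\delta=\delta(q)>0$ such that
\begin{equation}\label{delta}
Y(z,r)\le\delta\quad\Longrightarrow\quad G(z,r)\le\epsilon_0 .
\end{equation}

\emph{Step 1: the point $z_0$.} By \eqref{hyp-u} there is $r_0>0$ such that
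$G(z_0,r)\le\epsilon_0$ for all $r\le r_0$. Since $Y(z_0,r_0)$ is finite,
Proposition~\ref{prop} shows that $Y(z_0,\theta^jr_0)\to0$ as $j\to\infty$. Fix
$\rho>0$ with $16\,Y(z_0,2\rho)\le\delta$.

\emph{Step 2: its neighbours.} Let $z\in Q^+_{z_0,\rho}$. Then
$Q^+_{z,\rho}\subset Q^+_{z_0,2\rho}$, so $Y(z,\rho)\le\delta$ by \eqref{mono}.
By \eqref{delta}, Proposition~\ref{prop} and induction,
\[
Y(z,\theta^j\rho)\le\theta^{j(1+\alpha)}\delta\qquad(j=0,1,2,\dots).
\]
Using \eqref{mono} for the intermediate radii, we get
$L(z,r)\le C(r/\rho)^{1+\alpha}$ for $r\le\rho$. H\"older's inequality now gives
\begin{equation}\label{camp}
\frac1{|Q^+_{z,r}|}\int_{Q^+_{z,r}}|U-(U)_{z,r}|\le\frac CrL(z,r)
\le C\rho^{-1-\alpha}r^\alpha\qquad(z\in Q^+_{z_0,\rho},\ r\le\rho).
\end{equation}

This is Campanato's condition \cite{Ca}, and the usual argument applies to our
cylinders. Summing \eqref{camp} over dyadic radii shows that $(U)_{z,r}$ tends, as
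$r\to0$, to a limit $U^*(z)$ with
$|(U)_{z,r}-U^*(z)|\le C\rho^{-1-\alpha}r^\alpha$. By Lebesgue's theorem $U^*=U$
almost everywhere. Let $z,\hat z\in Q^+_{z_0,\rho/8}$ be at parabolic distance $d$,
with $\hat t\le t$. Then $2d\le\rho$ and $Q^+_{\hat z,d}\subset Q^+_{z,2d}$.
Comparing the means over these two cylinders by \eqref{camp} gives
$|U^*(z)-U^*(\hat z)|\le C\rho^{-1-\alpha}d^\alpha$. Hence $z_0$ is regular.
\end{proof}

The vorticity criterion follows by an elliptic estimate, much as in \cite{KK}.

\begin{proof}[Proof of Theorem~\ref{thm-w}]
Write $\omega=\nabla\times u$. By H\"older's inequality, as above, we may assume
that the exponents in the hypothesis are $(\tilde p,q)$ with
$\frac3{\tilde p}+\frac2q=3$ and $2<q<\infty$. Then $\tilde p>1$, and
$\frac1p:=\frac1{\tilde p}-\frac13$ satisfies \eqref{exp}. Put
$V(r):=r^{-1}\norm{\omega}_{\tilde p,q;Q^+_{z_0,r}}$.

Scale to $r=1$, write $B_\sigma=B_{x_0,\sigma}$, and fix a time. We have
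$-\Delta u=\nabla\times\omega$ in $B_1^+$ and $u=0$ on $\Gamma$. So the odd
extension $\tilde u$ of $u$ satisfies $-\Delta\tilde u=\dv F$ in $B_1$, where
$|F(y)|\le C|\omega(y_1,y_2,|y_3|)|$. Let $a$ be the Newtonian potential of
$\dv(F\mathbf 1_{B_1})$. The Hardy--Littlewood--Sobolev inequality gives
$\norm{a}_{L^p(\R^3)}\le C\norm{\omega}_{L^{\tilde p}(B_1^+)}$, and $\tilde u-a$ is
harmonic in $B_1$. Hence, for $\sigma\le\frac12$,
\[
\norm{u}_{L^p(B^+_\sigma)}\le C\norm{\omega}_{L^{\tilde p}(B^+_1)}
+C\sigma^{3/p}\norm{u}_{L^p(B_1^+)} .
\]
Taking $L^q$-norms in time and scaling back, we find
\[
G(z_0,\sigma r)\le C\sigma^{-1}V(r)+C\sigma^{3/p-1}G(z_0,r).
\]
As $p<3$, we can fix $\sigma$ with $C\sigma^{3/p-1}\le\frac12$. By
\eqref{interp}, $G(z_0,\cdot)$ is bounded on compact intervals of radii, so
iteration yields $\limsup_{r\to0}G(z_0,r)\le C\limsup_{r\to0}V(r)$. Now apply
Theorem~\ref{thm-u}.
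\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem-exp}]
This is the standard uniqueness argument for the Stokes system. We may assume
$T<\infty$. The interpolation that gave \eqref{interp}, applied on $\R^3_+$, shows
that $f\in L^{\kappa,\lambda}_{x,t}(Q_T)$ for every admissible pair. In particular
$u_t\in L^{\kappa_0,\lambda_0}_{x,t}(Q_T)$, by the equation.

Let $\chi$ be a smooth function of time that vanishes near $0$ and equals $1$ on
$(t-r^2,T)$. Then $(\chi u,\chi\pi)$ solves the Stokes system with force
$\chi f+\chi_tu$ and zero initial and boundary values. Let $(v_1,\eta_1)$ and
$(v_2,\eta_2)$ be the solutions from Lemma~\ref{lem-max} for the forces
$\chi f\in L^{\kappa,\lambda}_{x,t}(Q_T)$ and $\chi_tu\in L^{2,2}_{x,t}(Q_T)$.

Given $\psi\in C_0^\infty(Q_T;\R^3)$, the same lemma with time reversed provides a
solution of
\[
-\varphi_t-\Delta\varphi+\nabla\eta=\psi,\qquad\dv\varphi=0,\qquad
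\varphi|_\Gamma=0,\qquad\varphi(\cdot,T)=0,
\]
with $\varphi,\nabla\varphi,\nabla^2\varphi,\varphi_t,\nabla\eta$ in every
$L^{l,m}_{x,t}(Q_T)$, $1<l,m<\infty$. We may therefore multiply the equations for
$\chi u$, $v_1$ and $v_2$ by $\varphi$ and integrate by parts. The pressure terms
vanish, because a solenoidal field in $L^l(\R^3_+)$ with zero trace is orthogonal
to all gradients in $L^{l'}(\R^3_+)$. We obtain
$\int_{Q_T}(\chi u-v_1-v_2)\cdot\psi=0$. Thus $\chi u=v_1+v_2$, and then
$\chi\nabla\pi=\nabla\eta_1+\nabla\eta_2$. The lemma follows from \eqref{maxreg},
since $L^{2,2}_{x,t}\subset L^{\kappa,\lambda}_{x,t}$ on bounded cylinders.
\end{proof}

\end{document}
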